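\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An explicit saddle tower with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{secintro}
Properly embedded minimal surfaces of genus zero in $\R^2\times\mathbb{S}^1$ are well understood when they have finitely many ends of Scherk type: by P\'erez and Traizet~\cite{pt}, the nonplanar ones are the saddle towers of Scherk and Karcher~\cite{ka}. Examples with infinitely many ends can be obtained by dividing certain doubly periodic surfaces by only one of their periods. The first examples which do not arise in this way are due to Mazet, Rodr\'\i guez and Traizet~\cite{mrt}. The purpose of this paper is to give a short and elementary proof of their theorem.

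\begin{theorem}[\cite{mrt}]\label{mainth}
There is a properly embedded, singly periodic minimal surface ${\cal M}\subset\R^3$ of bounded Gaussian curvature such that the quotient of ${\cal M}$ by the group of all its periods has genus zero, infinitely many ends, and exactly one limit end.
\end{theorem}

Karcher obtained his towers by conjugating Jenkins-Serrin graphs~\cite{js} over bounded convex polygons. In~\cite{mrt} the polygon is unbounded. The graph is found there as a limit, by means of the theory of divergence lines, and embeddedness comes from Krust's theorem. The curvature bound rests on a blow-up argument, a non-existence theorem for graphs over sectors, the stability criterion of Barbosa and do Carmo, and Schoen's estimate. Later, Hauswirth, Morabito and Rodr\'\i guez~\cite{hmr} used a gluing method to construct examples with one limit end and any finite genus.

\medskip

We use none of these tools. Instead of prescribing the directions of the ends and solving a boundary value problem, we prescribe their conformal positions and compute their directions. Put
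\[
t_0=0,\qquad t_{\pm j}=\pm10^j\quad(j\geq1),\qquad \Sigma=\C\setminus\{t_j\mid j\in\Z\}.
\]
Our surface is the lift to $\R^3=\C\times\R$ of the image of the map $X=(f,h):\Sigma\to\C\times(\R/2\pi\Z)$ given by
\begin{equation}\label{eqX}
f(z)=\sum_{j\in\Z}e^{i\theta_j}\log\frac{|z-t_j|}{|i-t_j|},\qquad
h(z)=\sum_{k\in\Z}\arg\frac{z-t_{2k}}{z-t_{2k-1}},
\end{equation}
where $\arg$ is the principal argument and the $\theta_j$ are suitable angles. The proof rests on two observations. First, $X$ is injective and proper as soon as the angles are admissible in the following sense.

\begin{definition}\label{def1}
A sequence $\{\theta_j\}_{j\in\Z}$ in $(-\pi/2,\pi/2)$ is admissible if it is strictly increasing and $\theta_{-j}=-\theta_j$ for all $j$.
\end{definition}

\noindent
Second, angles which make $X$ conformal can be read off from the critical points of $h$. Because the punctures are in geometric progression, these points are easy to locate, and the angles turn out to be admissible. The curvature is then bounded directly from a product formula. We produce one surface, which is what Theorem~\ref{mainth} asks for. The construction in~\cite{mrt} gives a whole family indexed by polygons, together with a description of its asymptotic behavior, and we do not recover these further results.

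\medskip

Several ingredients have precedents. Writing the Weierstrass data of a finite saddle tower in terms of simple poles at the ends is standard, see~\cite{ka,ct}. Sums of simple fractions and the associated Blaschke products are basic in Sheil-Small's study of Poisson integrals of step functions~\cite{ss}. These maps are related to Jenkins-Serrin graphs in~\cite{bw}, and in~\cite{blw} the zeros of such sums are controlled by placing the poles at widely separated scales. Our injectivity argument borrows from the proof of the Rad\'o-Kneser-Choquet theorem (see~\cite{du}, Chapter~3) the idea of projecting onto a well chosen direction and examining signs. No result of these papers is needed below.

Section~\ref{secprelim} contains the first observation and section~\ref{secConformal} the second. We bound the curvature in section~\ref{secBounded}, and determine the ends and the periods in section~\ref{secEnds}. The critical points of $h$ are located in the appendix.

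\section{Preliminaries}\label{secprelim}
Let $\{\theta_j\}_j$ be any real sequence. On a compact subset of $\C$, the terms of large index in~(\ref{eqX}) are harmonic and decay geometrically. Hence $X$ is a harmonic map on $\Sigma$, and
\[
2f_z=G,\qquad 2(\bar f)_z=G^*,\qquad 2h_z=-iH,
\]
where
\begin{equation}\label{eqGH}
G(z)=\sum_{j\in\Z}\frac{e^{i\theta_j}}{z-t_j},\qquad
G^*(z)=\overline{G(\bar z)},\qquad
H(z)=\sum_{j\in\Z}\frac{(-1)^j}{z-t_j}.
\end{equation}
Note that $H$ does not depend on the angles. We also have
\begin{equation}\label{eqsym}
f(\bar z)=f(z),\qquad h(\bar z)=-h(z)\pmod{2\pi},
\end{equation}
and, when $z\to t_j$,
\begin{equation}\label{eqend}
f(z)=e^{i\theta_j}\log|z-t_j|+O(1).
\end{equation}

The next lemma is the classical Weierstrass representation in our notation.

\begin{lemma}\label{lemW}
Suppose that $GG^*=H^2$ and that $G$ and $G^*$ have no common zero. Then $X$ is a conformal minimal immersion. Where $G\neq0$, its Gaussian curvature is
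\begin{equation}\label{eqK}
K=-\frac{16\,|g'|^2}{|G|^2(1+|g|^2)^4},\qquad\mbox{with } g=H/G.
\end{equation}
\end{lemma}
\begin{proof}
The harmonic map $X$ is conformal because $4\,(f_z(\bar f)_z+h_z^2)=GG^*-H^2=0$. The induced metric is $\Lambda^2|dz|^2$, with
\[
\Lambda^2=\tfrac14\left(|G|^2+|G^*|^2+2|H|^2\right)=\tfrac14\left(|G|+|G^*|\right)^2>0.
\]
Where $G\ne0$ we have $\Lambda=\frac12|G|(1+|g|^2)$, and $K=-\Lambda^{-2}\Delta\log\Lambda$ gives~(\ref{eqK}).
\end{proof}

\begin{lemma}\label{lemEmb}
If $\{\theta_j\}_j$ is admissible, then $X$ is injective and proper.
\end{lemma}
\begin{proof}
Given $z,w\in\Sigma$, we have
\[
f(z)-f(w)=\sum_j e^{i\theta_j}L_j,\qquad L_j=\log\frac{|z-t_j|}{|w-t_j|}.
\]
The sign of $L_j$ is that of $\ell(t_j)$, where
\[
\ell(t)=|z-t|^2-|w-t|^2=|z|^2-|w|^2+2t\,(\Re w-\Re z)
\]
is an \emph{affine} function of the real variable $t$.

Suppose that $\Re z<\Re w$, and let $m$ be the largest index with $\ell(t_m)\leq0$. Both $L_j$ and $\sin(\theta_j-\theta_m)$ are negative for $j<m$ and positive for $j>m$. Thus
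\begin{equation}\label{eqkey}
|f(z)-f(w)|\geq\Im\left(e^{-i\theta_m}(f(z)-f(w))\right)=\sum_{j\neq m}\sin(\theta_j-\theta_m)\,L_j ,
\end{equation}
and every term of the last sum is positive. If instead $\Re z=\Re w$ and $w\notin\{z,\bar z\}$, then $\ell$ is a nonzero constant, so $\Re(f(z)-f(w))=\sum_jL_j\cos\theta_j\neq0$. Therefore $f(z)=f(w)$ only when $w\in\{z,\bar z\}$.

For $\Im z>0$, the sum defining $h(z)$ is the total angle under which the disjoint intervals $(t_{2k-1},t_{2k})$ are seen from $z$. It lies in $(0,\pi)$, so $h(\bar z)\neq h(z)$ modulo $2\pi$ by~(\ref{eqsym}). This proves that $X$ is injective.

Now take $w=i$, so that $f(w)=0$, and let $\Re z<0$ and $|z|>1$. Then $\ell(0)>0$, hence $m\leq-1$. Keeping only the term $j=0$ in~(\ref{eqkey}), we get
\[
|f(z)|\geq\sin\theta_1\,\log|z| .
\]
Since $f$ is continuous and $f(-z)=\overline{f(z)}$, this holds for all $z\in\Sigma$ with $|z|>1$. Together with~(\ref{eqend}), it shows that $f$ is proper, and so is $X$.
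\end{proof}

\section{Solving the conformality equation}\label{secConformal}
We need the following information on the zeros of $H$. It follows from the intermediate value theorem, and the computation is given in the appendix.

\begin{lemma}\label{lemZeros}
For each $n\geq1$ there is a real number $b_n$ with $H(\pm ib_n)=0$ and $|b_n-t_n|\leq3\cdot10^{-n}$.
\end{lemma}

In particular $b_n/t_n\in[0.97,1.03]$, and $\prod_n b_n/t_n$ converges absolutely. Define the meromorphic functions
\begin{equation}\label{eqP}
P(z)=\frac1z\prod_{n\geq1}\frac{(1-iz/b_n)^2}{1-z^2/t_n^2},\qquad
g(z)=\prod_{n\geq1}\frac{b_n+iz}{b_n-iz},
\end{equation}
and the angles
\begin{equation}\label{eqtheta}
\theta_j=\pi j-2\sum_{n\geq1}\arctan\frac{t_j}{b_n},\qquad j\in\Z .
\end{equation}
Writing $P^*(z)=\overline{P(\bar z)}$, we have
\begin{equation}\label{eqgP}
g(z)P(z)=\frac1z\prod_{n\geq1}\frac{1+z^2/b_n^2}{1-z^2/t_n^2},\qquad PP^*=(gP)^2 .
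\end{equation}

\begin{proposition}\label{prop1}
The sequence~(\ref{eqtheta}) is admissible, and for these angles $G=P$ and $H=gP$.
\end{proposition}
\begin{proof}
We begin with the angles. Clearly $\theta_{-j}=-\theta_j$, so let $j\geq1$. From $\arctan x+\arctan(1/x)=\pi/2$ for $x>0$, we obtain
\[
\sum_{n\geq1}\arctan\frac{t_j}{t_n}=(j-1)\frac\pi2+\frac\pi4+S_j,\qquad S_j=\sum_{m\geq j}\arctan10^{-m}.
\]
The same identity and Lemma~\ref{lemZeros} give
\[
\sum_{n\geq1}\left|\arctan\frac{t_j}{b_n}-\arctan\frac{t_j}{t_n}\right|\leq\sum_{n\geq1}\frac{|b_n-t_n|}{t_j}\leq\frac13\,10^{-j}.
\]
Hence $|\pi/2-\theta_j-2S_j|\leq\frac23\,10^{-j}$. As $\frac9{10}\,10^{-j}\leq S_j\leq\frac{10}9\,10^{-j}$, it follows that
\[
10^{-j}<\frac\pi2-\theta_j<3\cdot10^{-j}.
\]
So $0=\theta_0<\theta_1<\theta_2<\dots<\pi/2$, and the sequence is admissible.

Both identities will follow from estimates on the circles $\Gamma_N=\{|z|=3\cdot10^N\}$, $N\geq1$. For $z\in\Gamma_N$, write
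\[
|zP(z)|=\prod_{n\leq N}\frac{t_n^2}{b_n^2}\,\frac{|1+ib_n/z|^2}{|1-t_n^2/z^2|}\ \prod_{n>N}\frac{|1-iz/b_n|^2}{|1-z^2/t_n^2|}.
\]
For $n\leq N$, the numbers $b_n/|z|$ and $t_n/|z|$ are at most $\frac12 10^{n-N}$. For $n>N$, the numbers $|z|/b_n$ and $|z|/t_n$ are at most $\frac12 10^{N+1-n}$. Thus there are constants $c,C>0$, independent of $N$, such that $c\leq|zP|\leq C$ on $\Gamma_N$. The same bounds hold for $|zP^*|$, and hence for $|zgP|$ by~(\ref{eqgP}). Moreover, on $\Gamma_N$ we have $|z-t_j|\geq\frac23|z|$ if $|j|\leq N$, and $|z-t_j|\geq\frac7{10}|t_j|$ otherwise. By~(\ref{eqGH}), this gives
\[
|zH|,\ |zG|\leq3N+3\qquad\mbox{on }\Gamma_N .
\]

The functions $H$ and $gP$ have the same poles, all simple. The zeros $\pm ib_n$ of $gP$ are simple, and $H$ vanishes at each of them. So $H/(gP)$ is entire. It is $O(\log|z|)$ on the circles $\Gamma_N$, hence constant by Cauchy's estimates, and its value at $0$ is $1$. This proves $H=gP$.

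For real $t$ we have $g(t)=\exp\left(2i\sum_n\arctan(t/b_n)\right)$. Therefore the residue of $P=H/g$ at $t_j$ is $(-1)^j/g(t_j)=e^{i\theta_j}$, and $P-G$ is entire. Its maximum modulus on $\Gamma_N$ tends to $0$, so $P=G$.
\end{proof}

From now on the angles are those of~(\ref{eqtheta}). By Proposition~\ref{prop1} and~(\ref{eqgP}), $GG^*=H^2$. The zeros of $G$ are the points $-ib_n$ and those of $G^*$ are the points $ib_n$, so none is common to both. Lemmas~\ref{lemW} and~\ref{lemEmb} now show that $X$ is a proper minimal embedding.

Let ${\cal M}\subset\R^3$ be the preimage of $X(\Sigma)$ under the projection $\R^3\to\C\times(\R/2\pi\Z)$. It is a properly embedded minimal surface, invariant under translation by $T=(0,0,2\pi)$. It is connected, because $\Sigma$ is connected and $h$ increases by $2\pi$ along a small positively oriented circle around $t_0$.

\section{Bounded curvature}\label{secBounded}
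\begin{proposition}\label{propBounded}
The Gaussian curvature of ${\cal M}$ satisfies $|K|\leq400$.
\end{proposition}
\begin{proof}
By~(\ref{eqsym}) it is enough to consider $z\in\Sigma$ with $\Im z\geq0$. Put $r=|z|$. Then $|b_n-iz|^2\geq b_n^2+r^2$, so~(\ref{eqP}) and Lemma~\ref{lemZeros} give
\[
r|G(z)|\geq\prod_{n\geq1}\frac{1+r^2/b_n^2}{1+r^2/t_n^2}\geq\prod_{n\geq1}\min\left(1,\frac{t_n^2}{b_n^2}\right)\geq\prod_{n\geq1}(1+3\cdot100^{-n})^{-2}\geq\frac9{10}.
\]
The $n$-th factor of $g$ has modulus at most $1$ at $z$, and its derivative is $2ib_n/(b_n-iz)^2$. Since $b_{n+1}\geq9b_n$, we obtain
\[
r|g'(z)|\leq\sum_{n\geq1}\frac{2b_nr}{b_n^2+r^2}\leq2\sum_{n\geq1}\min\left(\frac{b_n}r,\frac r{b_n}\right)\leq4\sum_{m\geq0}9^{-m}=\frac92 .
\]
Hence $|g'/G|\leq5$, and~(\ref{eqK}) yields $|K|\leq16\cdot5^2$.
\end{proof}

\section{Ends and periods}\label{secEnds}
The quotient ${\cal M}/\Z T$ is homeomorphic to $\Sigma$, which is the Riemann sphere minus the points $t_j$ and $\infty$. So it has genus zero, it has an isolated end at each $t_j$, and its only limit end is $\infty$. The following proposition shows that ${\cal M}$ is singly periodic and that ${\cal M}/\Z T$ is its quotient by all its periods. It thus completes the proof of Theorem~\ref{mainth}.

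\begin{proposition}\label{propPeriods}
If $v\in\R^3$ and ${\cal M}+v={\cal M}$, then $v\in\Z T$.
\end{proposition}
\begin{proof}
The translation induces a diffeomorphism $\sigma$ of $\Sigma$ such that $X\circ\sigma=X+v$. It is an isometry of the induced metric, so it is holomorphic or antiholomorphic. Being a homeomorphism, it permutes the isolated ends $t_j$.

By~(\ref{eqend}), $|f|\to\infty$ and $f/|f|\to-e^{i\theta_j}$ at $t_j$. These directions are pairwise distinct and $f\circ\sigma-f$ is constant, so $\sigma$ fixes each end $t_j$. It therefore extends to a holomorphic or antiholomorphic bijection of $\C$ which fixes $0$ and $10$. Thus $\sigma(z)=z$ or $\sigma(z)=\bar z$. In both cases $\sigma(1)=1$, so $X(1)=X(1)+v$ in $\R^3/\Z T$.
\end{proof}

\section{Appendix}
Here we locate the zeros of $H$ used in section~\ref{secConformal}.

\begin{proof}[Proof of Lemma~\ref{lemZeros}]
Put $q=1/100$ and $\varphi(u)=2u/(1+u)$. Grouping the terms $j$ and $-j$ in~(\ref{eqGH}), we have for $y>0$
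\[
iy\,H(iy)=1+\sum_{j\geq1}(-1)^j\varphi(q^jy^2).
\]
Fix $n\geq1$, substitute $y=t_n\sqrt u$, and call $k(u)$ the resulting function multiplied by $(-1)^n$. We apply the identity $\varphi(x)=2-\varphi(1/x)$ to the terms with $j<n$. Since $1+2\sum_{j=1}^{n-1}(-1)^j=(-1)^{n-1}$, this gives
\[
k(u)=\varphi(u)-1+\sum_{m\geq1}(-1)^m\varphi(q^mu)-\sum_{m=1}^{n-1}(-1)^m\varphi(q^m/u).
\]
At $u=1$ all that remains is the alternating series $\sum_{m\geq n}(-1)^m\varphi(q^m)$, so $|k(1)|\leq2q^n$. On the other hand, $\varphi'(x)=2/(1+x)^2\leq2$ for $x\geq 0$. So for $u\in[0.9,1.1]$,
\[
k'(u)\geq\frac2{2.1^2}-2\left(1+\frac1{0.9^2}\right)\sum_{m\geq1}q^m>0.4 .
\]
Consequently $k$ has a zero $u_n$ with $|u_n-1|\leq5q^n$. Set $b_n=t_n\sqrt{u_n}$. Then $H(ib_n)=0$, and $H(-ib_n)=0$ because $H$ is odd. Finally,
\[
|b_n-t_n|=t_n\,\frac{|u_n-1|}{1+\sqrt{u_n}}\leq3\,t_nq^n=3\cdot10^{-n}.\qedhere
\]
\end{proof}

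\begin{thebibliography}{99}

\bibitem{blw}
D.~Bshouty, E.~Lundberg and A.~Weitsman.
A solution to Sheil-Small's harmonic mapping problem for polygons.
{\em Proc. Amer. Math. Soc.}, 143:5219--5225, 2015.

\bibitem{bw}
D.~Bshouty and A.~Weitsman.
On the Gauss map of minimal graphs.
{\em Complex Var. Theory Appl.}, 48:339--346, 2003.

\bibitem{ct}
H.~Chen and M.~Traizet.
Gluing Karcher-Scherk saddle towers I: Triply periodic minimal surfaces.
arXiv:2103.15676.

\bibitem{du}
P.~Duren.
{\em Harmonic mappings in the plane}.
Cambridge University Press, 2004.

\bibitem{hmr}
L.~Hauswirth, F.~Morabito and M.~M. Rodr\'\i guez.
An end-to-end construction for singly periodic minimal surfaces.
{\em Pacific J. Math.}, 241:1--61, 2009. arXiv:0807.0973.

\bibitem{js}
H.~Jenkins and J.~Serrin.
Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation.
{\em Arch. Rational Mech. Anal.}, 21:321--342, 1966.

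\bibitem{ka}
H.~Karcher.
Embedded minimal surfaces derived from Scherk's examples.
{\em Manuscripta Math.}, 62:83--114, 1988.

\bibitem{mrt}
L.~Mazet, M.~M. Rodr\'\i guez and M.~Traizet.
Saddle towers with infinitely many ends.
{\em Indiana Univ. Math. J.}, 56:2821--2838, 2007. arXiv:math/0611731.

\bibitem{pt}
J.~P\'erez and M.~Traizet.
The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends.
{\em Trans. Amer. Math. Soc.}, 359:965--990, 2007.

\bibitem{ss}
T.~Sheil-Small.
On the Fourier series of a step function.
{\em Michigan Math. J.}, 36:459--475, 1989.

\end{thebibliography}
\end{document}
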